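\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Hf}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\h}{\mathbf h}
\newcommand{\g}{\mathbf g}
\newcommand{\ff}{\mathbf f}
\newcommand{\ee}{\mathbf e}
\newcommand{\UU}{\mathbf U}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
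\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Regular free boundaries of almost minimizers]{A characterization of the regular free boundaries of almost minimizers for a singular system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets occur, locally, as the regular part of the free boundary of a vector-valued almost minimizer of
$$
\int_D\left(|\D\uu|^2+2|\uu|\right)dx.
$$
For gauges $Cr^\al$ they are exactly the $C^{1,\al/2}$ hypersurfaces if $0<\al<2$, and exactly the hypersurfaces with normal in the Zygmund class if $\al=2$. The characterization extends to every gauge function. It yields necessary and sufficient conditions on the gauge for the regular set to be $C^1$, and for it to have locally finite area.
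\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The singular system}
Let $n\ge2$, $m\ge1$, and let $D\subset\R^n$ be open. A map $\uu:D\to\R^m$ locally minimizes the convex energy
$$
E(\uu,D):=\int_D\left(|\D\uu|^2+2|\uu|\right)dx
$$
if and only if
\begin{equation}\label{eq:sol}
\Delta\uu=N(\uu),\qquad\text{where } N(z):=z/|z|\text{ for }z\ne0,\quad N(0):=0.
\end{equation}
We call such maps \emph{solutions}. For nonnegative scalar functions, \eqref{eq:sol} is the obstacle problem. The simplest solutions with a free boundary form the class
$$
\Hf:=\left\{\tfrac12\big((x\cdot\nu)^+\big)^2\ee\ :\ \nu\in\R^n,\ \ee\in\R^m,\ |\nu|=|\ee|=1\right\}.
$$
Near a point where a solution has a blowup in $\Hf$, its free boundary is $C^{1,\gamma}$ by the work of Andersson, Shahgholian, Uraltseva and Weiss \cite{ASUW}, and analytic by the work of Fotouhi and Koch \cite{FK}. The solutions themselves were recently shown to be $C^{1,1}$ in \cite{DTW}.

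\subsection{Almost minimizers}
By a \emph{gauge} we mean any nondecreasing function $\omega:(0,1]\to[0,\infty)$ with $\omega(0+)=0$.

\begin{definition}
A map $\uu\in W^{1,2}_{\loc}(D;\R^m)$ is an almost minimizer with gauge $\omega$ if there is $r_0\in(0,1]$ such that
$$
E(\uu,B_r(x))\le(1+\omega(r))\,E(\vv,B_r(x))
$$
whenever $B_r(x)\Subset D$, $r\le r_0$ and $\vv-\uu\in W^{1,2}_0(B_r(x);\R^m)$.
\end{definition}

Almost minimizers are continuous (Proposition~\ref{prop:approx}). We write
$$
\Om(\uu):=\{|\uu|>0\},\qquad \uu_{x,r}(y):=r^{-2}\uu(x+ry).
$$

\begin{definition}\label{def:reg}
The regular set $\cR_\uu$ consists of the points $x\in D\cap\p\Om(\uu)$ for which $\uu_{x,r_j}$ converges uniformly in $B_1$ to an element of $\Hf$ along some sequence $r_j\to0$.
\end{definition}

De Silva, Jeon and Shahgholian \cite{DJS} treated the gauges $\omega(r)=r^\al$, $0<\al<2$. They proved that $\uu\in C^{1,\al/2}$ and, as their main result on the free boundary \cite[Theorem~3]{DJS}, that $\cR_\uu$ is relatively open and locally $C^{1,\gamma}$ for some $\gamma>0$. (Their definition of $\cR_\uu$ agrees with ours, see Remark~\ref{rem:same}.) The exponent given by their proof depends on the non-explicit constant in the epiperimetric inequality of \cite{ASUW}, and it is always less than $\al/(4+\al)$. The same approach was extended to sublinear systems in \cite{DJS2}.

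The exponent $\al/2$ is classical for almost minimizers of the Dirichlet energy \cite{Anz} and of the perimeter \cite{Tam}. For the perimeter, Reifenberg flatness under weak assumptions on the gauge is proved in \cite{AP,GNR}. For the scalar equation $\Delta u=f\chi_{\{u>0\}}$, Blank \cite{Bla} showed that the regular set is Reifenberg vanishing if $f$ is continuous, and $C^1$ if $f$ is Dini continuous, and that it can spiral otherwise; see also \cite{Mon}.

\subsection{Main results}
Our first theorem gives the optimal regularity for all power gauges.

\begin{theorem}[Power gauges]\label{thm:power}
Let $\uu$ be an almost minimizer with gauge $\Lambda r^\al$, where $\Lambda,\al>0$, and let $x_0\in\cR_\uu$. Then, near $x_0$ and after a rotation, $\p\Om(\uu)=\cR_\uu$ and $\Om(\uu)=\{x_n>g(x')\}$, where
\begin{enumerate}[\rm(a)]
\item if $\al<2$, then $g\in C^{1,\al/2}$;
\item if $\al=2$, then $g\in C^1$ and $|\D g(x'+h)+\D g(x'-h)-2\D g(x')|\le C|h|$;
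\item if $\al>2$, then $\uu$ is a solution, and hence $g$ is analytic.
\end{enumerate}
Conversely, every function $g$ as in {\rm(a)} or {\rm(b)} arises locally in this way, with the same $\al$ and some $\Lambda$.
\end{theorem}

A dilation makes $\Lambda=1$ and $D=B_1$, so $\gamma=\al/2$ is the best exponent in \cite[Theorem~3]{DJS}. The function $g=x_1^2\log|x_1|$ shows that $C^{1,1}$ regularity fails for $\al=2$.

For a general gauge, the relevant quantity is the \emph{effective modulus}
$$
\si(r):=\inf_{0<t\le1}\frac{\sqrt{\omega(tr)}}{t}=r\inf_{0<s\le r}\frac{\sqrt{\omega(s)}}s .
$$
The two formulas show that
\begin{equation}\label{eq:sigma}
\si\le\sqrt\omega,\qquad \si(r)\text{ is nondecreasing},\qquad \si(r)/r\text{ is nonincreasing}.
\end{equation}
If $\liminf_{r\to0}\omega(r)/r^2=0$, then $\si\equiv0$; otherwise $\si>0$. If $\omega(r)/r^2$ is nonincreasing, then $\si=\sqrt\omega$.

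Given an open set $\Om$, put $\Om_{x,r}:=(\Om-x)/r$. We say that a function $P$ \emph{describes $\Om$ at $(x,r)$ up to $\de$} if
$$
B_1\cap\{P>\de\}\ \subset\ B_1\cap\Om_{x,r}\ \subset\ \{P>-\de\}.
$$
The next definition says that, at each small scale $r$, the boundary lies within $O(r\si(r))$ of a paraboloid.

\begin{definition}\label{def:Z}
An open set $\Om$ is of class $\cZ^\si$ near $x_0\in\p\Om$ if there are $M,r_1>0$ such that, for all $x\in\p\Om\cap B_{r_1}(x_0)$ and $0<r\le r_1$, it is described at $(x,r)$ up to $M\si(r)$ by a polynomial
\begin{equation}\label{eq:P}
P(y)=\nu\cdot y+\tfrac12Ay\cdot y,\qquad |\nu|=1,\quad A=A^T,
\end{equation}
depending on $(x,r)$, with $A\nu=0$ and $|A|\le M$.
\end{definition}

Our central result requires no assumption on the gauge.

\begin{theorem}[Characterization of the regular set]\label{thm:main}
Let $\omega$ be a gauge. For every almost minimizer with gauge $\omega$, the set $\cR_\uu$ is relatively open in $\p\Om(\uu)$. If $\si\equiv0$, every such almost minimizer is a solution. If $\si>0$, the following are equivalent for an open set $\Om\subset\R^n$ and $x_0\in\p\Om$.
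\begin{enumerate}[\rm(i)]
\item $\Om$ is of class $\cZ^\si$ near $x_0$.
\item In some neighborhood $D$ of $x_0$ there is an almost minimizer $\uu$, whose gauge is a constant multiple of $\omega$, with $\Om(\uu)=\Om\cap D$ and $x_0\in\cR_\uu$.
\end{enumerate}
\end{theorem}

Whether $x_0\in\cR_\uu$ can itself be read off from the set $\Om(\uu)$, see Proposition~\ref{prop:geom}. To state the consequences of Theorem~\ref{thm:main}, let
$$
\bar\si(r):=r\int_r^1\frac{\si(s)}{s^2}\,ds,\qquad \si^*(r):=\int_0^r\frac{\si(s)}s\,ds+\bar\si(r).
$$

\begin{theorem}[Sharp conditions on the gauge]\label{thm:dini}
Suppose $\si>0$. Let $\uu$ be an almost minimizer with gauge $\omega$, and let $x_0\in\cR_\uu$. The following hold for $x\in\cR_\uu$ near $x_0$ and small $r$.
\begin{enumerate}[\rm(a)]
\item $\cR_\uu$ is Reifenberg flat with vanishing constant: in $B_r(x)$ it is within Hausdorff distance $Cr\bar\si(r)=o(r)$ of a hyperplane through $x$.
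\item If $\int_0^1\si(s)^2\,ds/s<\infty$, then near $x_0$ the set $\cR_\uu$ coincides with a bi-Lipschitz image of a hyperplane.
\item If $\int_0^1\si(s)\,ds/s<\infty$, then $\Om(\uu)$ is a $C^1$ epigraph near $x_0$. The blowup $\h_x=\frac12((y\cdot\nu(x))^+)^2\ee(x)$ at $x$ is unique,
$$
|\uu_{x,r}-\h_x|\le C\si^*(r)\quad\text{in }B_1,
$$
and the normal $\nu$ and the direction $\ee$ have modulus of continuity $C\si^*$.
\end{enumerate}
Both integral conditions are necessary, for every $\omega$, $n$ and $m$. If the one in {\rm(b)} fails, some almost minimizer with gauge $\omega$ has a regular set whose $\cH^{n-1}$-measure is not locally finite. If the one in {\rm(c)} fails, some almost minimizer with gauge $\omega$ has a regular point with no tangent plane and with infinitely many blowups.
\end{theorem}

We make no claim about free boundary points outside $\cR_\uu$.

The proof uses neither an epiperimetric inequality nor a monotonicity formula for almost minimizers. We show that $\uu_{x,r}$ is uniformly within $O(\si(r))$ of a solution, and then run an improvement of flatness, a strategy used for one-phase almost minimizers in \cite{DS}. The linearized system is the one found in \cite[Section~2]{ASUW}. Comparison with $\Hf$ alone would lose a logarithm at $\al=2$, so we compare with curved profiles. For the converse we glue the same profiles by a Whitney partition of unity.

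\subsection{Notation}
We write $x=(x',x_n)$, and $B_r(x)$, $B'_r(x')$ for balls in $\R^n$, $\R^{n-1}$; the center is omitted when it is $0$. The coordinate vectors are $e_i\in\R^n$ and $\ee_j\in\R^m$. Matrices and higher derivatives carry the operator norm. A constant is \emph{universal} if it depends only on $n$ and $m$. The \emph{replacement} of $\uu$ in a ball $B$ is the minimizer of $E(\cdot,B)$ in $\uu+W^{1,2}_0(B;\R^m)$.

By \eqref{eq:sigma}, $\si(r)^2\le\si(s)^2\le\si(1)\si(r)s/r$ for $s\ge r$. Hence
\begin{equation}\label{eq:bar}
\tfrac12\si(r)\le\bar\si(r)\le2\sqrt{\si(1)\si(r)},\qquad 0<r\le1/2.
\end{equation}
If $\si>0$, then $r\le\si(r)/\si(1)$, and iteration shows that for a bounded function $k$ and small $r$,
\begin{equation}\label{eq:rec}
k(r/2)\le\tfrac12k(r)+C\si(r)\ \text{ for all small }r\quad\Longrightarrow\quad k(r)\le C'\bar\si(r).
\end{equation}

\section{Approximation by solutions}

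This section estimates the distance from an almost minimizer to its replacements. All constants $C$ in it are universal.

We recall from \cite[Section~3]{ASUW} that solutions belong to $W^{2,p}_{\loc}$ for all $p<\infty$, that locally uniform limits of solutions are solutions, and that a solution in $B_r(x)$ satisfies
\begin{equation}\label{eq:nd-sol}
\sup_{B_r(x)}|\vv|\ge\frac{r^2}{2n}\qquad\text{if }\vv(x)\ne0.
\end{equation}
The map $N$ is monotone: $(N(z)-N(z'))\cdot(z-z')\ge0$. Therefore, if $\vv$ is a solution and $\Delta\w=N(\w)+\ff$ with $\ff$ bounded, Kato's inequality gives
\begin{equation}\label{eq:kato}
\Delta|\vv-\w|\ge-|\ff|.
\end{equation}
Finally, if $\vv$ is the replacement of $\uu$ in $B$, testing its equation with $\uu-\vv$ gives
\begin{equation}\label{eq:deficit}
E(\uu,B)-E(\vv,B)=\int_B|\D(\uu-\vv)|^2+2\int_B\big(|\uu|-N(\vv)\cdot\uu\big),
\end{equation}
and both integrands are nonnegative.

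The first lemma shows that almost minimality at small scales improves almost minimality at larger ones. This is the origin of $\si$.

\begin{lemma}\label{lem:self}
Let $\uu$ be an almost minimizer, $B_{2r}(x)\Subset D$ and $r\le r_0$. The replacement $\vv$ of $\uu$ in $B_r(x)$ satisfies
$$
\int_{B_r(x)}|\D(\uu-\vv)|^2\le C\si(r)^2E(\uu,B_{2r}(x)).
$$
\end{lemma}

\begin{proof}
Fix $0<s\le r$. Choose finitely many balls $B^j\subset B_{2r}(x)$ of radius $s$ with bounded overlap, and $0\le\eta_j\in C_c^\infty(B^j)$ with $|\D\eta_j|\le C/s$ and $\sum\eta_j=1$ on $B_r(x)$. Let $\vv_j$ be the replacement of $\uu$ in $B^j$. Then
$$
\de:=\sum_j\big(E(\uu,B^j)-E(\vv_j,B^j)\big)\le C\omega(s)E(\uu,B_{2r}(x)).
$$
Extend $\vp:=\uu-\vv$ by zero. The equations for $\vv$ and $\vv_j$ give
$$
\int|\D\vp|^2=\sum_j\int\D(\uu-\vv_j)\cdot\D(\eta_j\vp)+\sum_j\int\eta_j\big(N(\vv)-N(\vv_j)\big)\cdot\vp .
$$
Since $|N|\le1$ and $N(\vv)\cdot\vv=|\vv|$, we have $(N(\vv)-N(\vv_j))\cdot\vp\le|\uu|-N(\vv_j)\cdot\uu$. By \eqref{eq:deficit} in each $B^j$ and Poincar\'e's inequality in $B_r(x)$,
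$$
\|\D\vp\|_{L^2}^2\le C\frac rs\,\de^{1/2}\|\D\vp\|_{L^2}+\de .
$$
Thus $\|\D\vp\|^2_{L^2}\le C(r/s)^2\omega(s)E(\uu,B_{2r}(x))$. Take the infimum over $s$.
\end{proof}

\begin{proposition}\label{prop:approx}
An almost minimizer $\uu$ is continuous. Moreover, there is $\bar r=\bar r(n,m,\omega,r_0)>0$ such that, if $r\le\bar r$ and $B_{8r}(x)\Subset D$, then some solution $\vv$ in $B_2$ satisfies
$$
|\uu_{x,r}-\vv|\le CS\si(r)\quad\text{in }B_1,\qquad\text{where } S:=1+\sup_{B_8}|\uu_{x,r}|.
$$
\end{proposition}

\begin{proof}
Choose $\bar r\le r_0/8$ with $\omega(8\bar r)\le\omega_0$, where $\omega_0\le1$ is a small universal constant. We write $\uu$ for $\uu_{x,r}$, which has gauge $\omega(r\,\cdot)\le\omega_0$ and effective modulus $\si(r\,\cdot)$.

\step1 For $y\in B_2$ and $t\le2$, put $\Phi(t):=E(\uu,B_t(y))+t^n$, and let $\vv^t$ be the replacement of $\uu$ in $B_t(y)$. Since $|\Delta\vv^t|\le1$, interior estimates give $|\D\vv^t|^2+|\vv^t|\le Ct^{-n}\Phi(t)$ in $B_{t/2}(y)$. By \eqref{eq:deficit} and Poincar\'e's inequality, $E(\uu-\vv^t,B_t(y))\le C\omega_0^{1/2}\Phi(t)$. Hence
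$$
\Phi(\tau t)\le C\big(\tau^n+\omega_0^{1/2}\big)\Phi(t)\le\tau^{n-1}\Phi(t),
$$
if first $\tau$ and then $\omega_0$ are chosen small. Iterating,
\begin{equation}\label{eq:morrey}
E(\uu,B_t(y))\le Ct^{n-1}\big(1+E(\uu,B_4)\big).
\end{equation}
Continuity follows from Morrey's lemma. In particular $S<\infty$.

\step2 For $4\le s<t\le8$, compare $\uu$ in $B_t$ with $(1-\eta)\uu$, where $\eta\in C_c^\infty(B_t)$ is a standard cutoff equal to $1$ on $B_s$. This gives
$$
E(\uu,B_s)\le4E(\uu,B_t\setminus B_s)+CS^2(t-s)^{-2},
$$
that is, $E(\uu,B_s)\le\frac45E(\uu,B_t)+CS^2(t-s)^{-2}$. The usual iteration \cite[Lemma~6.1]{Giu} yields $E(\uu,B_4)\le CS^2$.

\step3 Let $\vv$ be the replacement of $\uu$ in $B_2$. For $y\in B_1$ and $t\le1$ set $I(t):=\fint_{B_t(y)}|\uu-\vv|$. By Lemma~\ref{lem:self}, Poincar\'e's inequality and \eqref{eq:morrey},
$$
I(1)\le CS\si(r),\qquad \fint_{B_t(y)}|\uu-\vv^t|\le CS\si(r)t^{1/2}.
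$$
By \eqref{eq:kato}, $|\vv^t-\vv|$ is subharmonic in $B_t(y)$. Therefore $I(t/2)\le I(t)+CS\si(r)t^{1/2}$. Summing over dyadic $t$, we get $|\uu(y)-\vv(y)|\le CS\si(r)$.
\end{proof}

\section{Non-degeneracy and blowups}

We first extend the non-degeneracy of \cite[Section~5]{DJS} to all gauges, by the same kind of iteration. We then give a geometric criterion for regular points.

\begin{lemma}[Non-degeneracy]\label{lem:nd}
There is a universal $c_0>0$ such that, after decreasing $\bar r$, every almost minimizer satisfies $\sup_{B_r(x)}|\uu|\ge c_0r^2$ whenever $x\in\overline{\Om(\uu)}$, $B_r(x)\Subset D$ and $r\le\bar r$.
\end{lemma}

\begin{proof}
By continuity we may assume $\uu(x)\ne0$. Suppose that $|\uu_{x,s}|\le1/(32n)$ in $B_8$ for some $s\le r/8$. For small $\bar r$, the solution given by Proposition~\ref{prop:approx} is bounded by $1/(16n)$ in $B_1$, so it vanishes in $B_{1/2}$ by \eqref{eq:nd-sol}. Then $|\uu_{x,s/16}|\le C\si(s)\le1/(32n)$ in $B_8$. Iterating, we find $\uu(x)=0$, a contradiction.
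\end{proof}

\begin{proposition}\label{prop:geom}
Let $\uu$ be an almost minimizer and $x_0\in D\cap\p\Om(\uu)$. Suppose that $\uu_{x_0,r}=0$ in $B_1\cap\{y\cdot\nu_r<-\de_r\}$ for all small $r$, where $|\nu_r|=1$ and $\de_r\to0$ as $r\to0$. Then $x_0\in\cR_\uu$.
\end{proposition}

The converse will follow from Corollary~\ref{cor:flat}.

\begin{proof}
\emph{Step 1.} We claim that $S(r):=1+\sup_{B_8}|\uu_{x_0,r}|$ stays bounded as $r\to0$. Note that $S(s)\le256S(r)$ for $r/16\le s\le r$. So if the claim fails, there are $r_k\to0$ with $S(r_k/16)\ge S(r_k)\to\infty$. Let $\vv_k$ be given by Proposition~\ref{prop:approx} at scale $r_k$. A subsequence of $\vv_k/S(r_k)$ converges locally uniformly in $B_1$ to a harmonic map. This map vanishes on a half-ball, hence everywhere. Thus $S(r_k/16)=o(S(r_k))$, a contradiction.

\step2 By Step 1 and Proposition~\ref{prop:approx}, $\uu_{x_0,r}$ converges locally uniformly, along a sequence, to a global solution $\vv$. It vanishes on a half-ball centered at $0$, and $c_0t^2\le\sup_{B_t}|\vv|\le Ct^2$ for all $t$. Let $\vv_0$ be a blowup of $\vv$ at $0$. Blowups of solutions are $2$-homogeneous \cite[Section~4]{ASUW}. So $\vv_0$ is a nonzero $2$-homogeneous solution, and after a rotation it vanishes on $\{y_n\le0\}$. By a diagonal argument, $\vv_0$ is also a blowup of $\uu$ at $x_0$.

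Put $\w:=\p_n\vv_0$. The monotonicity of $N$, applied to difference quotients, gives $\int\D\w\cdot\D(\zeta\w)\le0$ for $0\le\zeta\in C_c^\infty(\R^n)$. As $\w$ is $1$-homogeneous, a radial $\zeta$ yields
$$
\int_{\p B_1}|\D_\theta\w|^2\le(n-1)\int_{\p B_1}|\w|^2,
$$
where $\D_\theta$ is the tangential gradient. The first Dirichlet eigenvalue of the hemisphere is $n-1$, with eigenfunction $y_n$. Hence $\w=y_n^+\ee$ for a constant vector $\ee$, and $\vv_0=\frac12(y_n^+)^2\ee$. Since $\vv_0\not\equiv0$, the equation forces $|\ee|=1$.
\end{proof}

\begin{remark}\label{rem:same}
In \cite{DJS}, a point of $\p\Om(\uu)\cap\{\D\uu=0\}$ is called regular if its Weiss energy tends to that of the elements of $\Hf$. All blowups at such a point lie in $\Hf$ \cite[Section~7]{DJS}. Conversely, let $\omega=r^\al$, $0<\al<2$, and let $x$ be as in Definition~\ref{def:reg}. Then $\D\uu(x)=0$, and a subsequence of $\uu_{x,r_j}$ converges in $C^1$ \cite[Section~6]{DJS}, which identifies the limit of the Weiss energy. So the two definitions agree.
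\end{remark}

\section{Improvement of flatness}

In this section and the next we assume $\si>0$. We show that near a regular point $\uu_{x,r}$ is within $O(\si(r))$ of an explicit finite-dimensional family of maps.

Let $\mathcal P$ be the set of $p=(a,\nu,A,\ee,L)$, where $a\in\R$, $\nu\in\R^n$ and $\ee\in\R^m$ are unit vectors, $A$ is a symmetric $n\times n$ matrix, $L$ is an $m\times n$ matrix, and
\begin{equation}\label{eq:constr}
2A\nu+(\tr A)\nu=0,\qquad L\nu=0,\qquad L^T\ee=0.
\end{equation}
By rotation invariance these linear conditions on $(A,L)$ have constant rank. So $\mathcal P$ is a smooth vector bundle over $\mathbb S^{n-1}\times\mathbb S^{m-1}$. The \emph{profile} with parameter $p$ is
$$
\UU:=\tfrac12(P^+)^2\g,\qquad P(y):=a+\nu\cdot y+\tfrac12Ay\cdot y,\qquad \g(y):=\ee+Ly,
$$
and we put $\kappa:=|A|+|L|$. The rescaling $\UU_{0,\rho}$ is the profile with parameter $(a/\rho,\nu,\rho A,\ee,\rho L)$. By \eqref{eq:constr},
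\begin{equation}\label{eq:lapP}
\Delta(\tfrac12P^2)=1+|Ay|^2+\big(a+\tfrac12Ay\cdot y\big)\tr A,
\end{equation}
and also $L\D P=LAy$ and $|\g|^2=1+|Ly|^2$. Hence, for $\kappa,|a|\le1$,
\begin{equation}\label{eq:lapU}
|\Delta\UU-N(\UU)|\le C\kappa(\kappa+|a|)\quad\text{a.e. in }B_1.
\end{equation}

\begin{lemma}[Improvement of flatness]\label{lem:iof}
There are universal $\rho\in(0,1/32)$, $\e_0>0$ and $C_1$ with the following property. Let $\vv$ be a solution in $B_1$, $\UU$ a profile, $0<\e\le\e_0$, and
$$
|\vv-\UU|\le\e\ \text{ in }B_1,\qquad\kappa\le\e^{2/3},\qquad|a|\le\e^{2/5}.
$$
Then there is a profile $\UU'$ with
$$
|\vv_{0,\rho}-\UU'|\le\rho\e/4\ \text{ in }B_8,\qquad\kappa'\le(\rho\e/4)^{2/3},\qquad|\rho a'-a|\le C_1\e .
$$
\end{lemma}

\begin{proof}
The constants $\rho$ and $C_1$ are fixed in Step 3. Suppose that the conclusion fails for $\vv_k$, $\UU_k$ and $\e_k\to0$. After rotations, $\UU_k$ has $\nu=e_n$ and $\ee=\ee_1$. Its parameter $p_k$ then tends to $p_0=(0,e_n,0,\ee_1,0)$, and $\UU_k\to\h:=\frac12(y_n^+)^2\ee_1$.

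\step1 Put $\w_k:=(\vv_k-\UU_k)/\e_k$, so that $|\w_k|\le1$. The right side of \eqref{eq:lapU} is $O(\e_k^{16/15})$, so $\Delta|\w_k|\ge-1$ for large $k$ by \eqref{eq:kato}. By \eqref{eq:nd-sol}, there are $\de_k\to0$ such that both $\UU_k$ and $\vv_k$ vanish on $B_{7/8}\cap\{y_n\le-\de_k\}$. In the half-ball $B_{3/4}(-\de_ke_n)\cap\{y_n>-\de_k\}$, compare $|\w_k|$ with the solution of $\Delta b=-1$ which is $0$ on the flat part of the boundary and $1$ on the rest. We obtain
\begin{equation}\label{eq:barrier}
|\w_k|\le C(y_n+\de_k)^+\quad\text{in }B_{1/2}.
\end{equation}
On compact subsets of $B_1\cap\{y_n>0\}$ we have $\Delta\w_k=DN(\h)\w_k+o(1)$. By interior estimates and \eqref{eq:barrier}, a subsequence of $\w_k$ converges uniformly in $B_{1/2}$. The limit $\w=(w_1,\dots,w_m)$ satisfies $|\w|\le Cy_n^+$ and
$$
\Delta w_1=0,\qquad\Delta w_j=\frac{2w_j}{y_n^2}\quad(j\ge2)\qquad\text{in }B_{1/2}\cap\{y_n>0\}.
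$$

\step2 The odd reflection of $w_1|_{\{y_n>0\}}$ is harmonic. Its Taylor polynomial of degree three is harmonic and of the form $y_nQ$, with $Q=\dot a+\dot\nu\cdot y+\frac12\dot Ay\cdot y$. The identity $\Delta(y_nQ)=0$ means that
\begin{equation}\label{eq:tan1}
\dot\nu\cdot e_n=0,\qquad2\dot Ae_n+(\tr\dot A)e_n=0.
\end{equation}
For $j\ge2$, the function $\psi=w_j/y_n^2$ solves $\Delta\psi+4\p_n\psi/y_n=0$. Thus $\psi(y',|\xi|)$, $\xi\in\R^5$, is harmonic in the ball of radius $1/2$ in $\R^{n+4}$ away from $\{\xi=0\}$, and it is bounded by $C/|\xi|$. Cutting off a test function at $|\xi|\sim t$ produces an error $O(t^{-1}t^{-2}t^5)$, so the singularity is removable. The resulting harmonic function has universally bounded $L^1$-norm and is even in $\xi$. Hence $\psi$ equals an affine function of $y'$ up to $O(|y|^2)$. Altogether,
\begin{equation}\label{eq:taylor}
|\w-\mathbf T|\le C_0|y|^4\ \text{ in }B_{1/4},\qquad\mathbf T:=y_n^+Q\,\ee_1+\tfrac12(y_n^+)^2(\dot\ee+\dot Ly),
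\end{equation}
where
\begin{equation}\label{eq:tan2}
\dot\ee\cdot\ee_1=0,\qquad\dot Le_n=0,\qquad\dot L^T\ee_1=0,
\end{equation}
and $\dot p:=(\dot a,\dot\nu,\dot A,\dot\ee,\dot L)$ is bounded by the universal constant $C_0$.

\step3 Conditions \eqref{eq:tan1} and \eqref{eq:tan2} say precisely that $\dot p$ is tangent to $\mathcal P$ at $p_0$. Using a chart, choose $\tilde p_k\in\mathcal P$ with $(\tilde p_k-p_k)/\e_k\to\dot p$, and let $\tilde\UU_k$ be the corresponding profiles. The map $p\mapsto\UU\in C(\overline{B_1};\R^m)$ is $C^1$, and its differential at $p_0$ sends $\dot p$ to $\mathbf T$. So $(\tilde\UU_k-\UU_k)/\e_k\to\mathbf T$ uniformly. By \eqref{eq:taylor}, the profile $\UU_k':=(\tilde\UU_k)_{0,\rho}$ satisfies, for large $k$,
\begin{gather*}
|(\vv_k)_{0,\rho}-\UU'_k|\le\big(8^4C_0\rho^2+o(1)\big)\e_k\quad\text{in }B_8,\\
\kappa_k'\le\rho(\e_k^{2/3}+C\e_k)\le2\rho\e_k^{2/3},\qquad|\rho a_k'-a_k|\le(C_0+1)\e_k.
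\end{gather*}
This is a contradiction if $C_1=C_0+1$, $8^4C_0\rho<1/4$ and $2\rho\le(\rho/4)^{2/3}$.
\end{proof}

\begin{proposition}\label{prop:profiles}
Let $\uu$ be an almost minimizer and $x_0\in\cR_\uu$. There are $M,r_1>0$ such that, for all $x\in\p\Om(\uu)\cap B_{r_1}(x_0)$ and $0<r\le r_1$, there is a profile $\UU^{x,r}$ with
$$
a^{x,r}=0,\qquad|\uu_{x,r}-\UU^{x,r}|\le M\si(r)\ \text{ in }B_8,\qquad\kappa^{x,r}\le M\si(r)^{2/3}.
$$
\end{proposition}

\begin{proof}
For $x\in\p\Om(\uu)$ and $r\le\bar r$, call $(x,r)$ \emph{$\e$-flat} if some profile satisfies $|\uu_{x,r}-\UU|\le\e$ in $B_8$ and $\kappa\le\e^{2/3}$. There is a universal $\e_1\le\e_0/2$ such that this implies $|a|\le\e^{2/5}$ when $\e\le\e_1$. Indeed, $\frac12(a^+)^2=|\UU(0)|\le\e$. If $a<0$, then $\UU=0$ in $B_t$ with $t=\min\{1,|a|/2\}$, and Lemma~\ref{lem:nd} gives $c_0t^2\le\e$.

Since $x_0$ is regular and $\uu$ is continuous, there are arbitrarily small $R$ such that $(x,R)$ is $\e_1$-flat for all $x\in\p\Om(\uu)$ in a neighborhood of $x_0$. Set
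$$
R_k:=\rho^kR,\qquad\theta_k:=\e_1\si(R_k)/\si(R).
$$
By \eqref{eq:sigma}, $\rho\theta_k\le\theta_{k+1}\le\theta_k$. We claim that $(x,R_k)$ is $\theta_k$-flat for every $k$.

Assume this for some $k$, with profile $\UU_k$. Proposition~\ref{prop:approx} gives a solution $\vv$ with
$$
|\uu_{x,R_k}-\vv|\le C\si(R_k)\le\rho^3\theta_k/2\quad\text{in }B_1,
$$
provided $R$ was chosen with $\si(R)$ universally small. Lemma~\ref{lem:iof} with $\e=2\theta_k$ gives a profile $\UU_{k+1}$ with
$$
|\uu_{x,R_{k+1}}-\UU_{k+1}|\le\rho\theta_k/2+\rho\theta_k/2\le\theta_{k+1}\ \text{ in }B_8,\qquad\kappa_{k+1}\le\theta_{k+1}^{2/3}.
$$
This proves the claim.

The lemma also gives $|a_k|\le\rho|a_{k+1}|+2C_1\theta_k$. As the $a_k$ are bounded,
$$
|a_k|\le2C_1\sum_{j\ge0}\rho^j\theta_{k+j}\le C\theta_k.
$$
We may therefore replace $a_k$ by $0$ at the cost of an error $C\theta_k$. For $R_{k+1}<r\le R_k$, we rescale the resulting profile.
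\end{proof}

An error $\e$ in $\uu_{x,r}$ only locates the free boundary up to $\sqrt\e$. We avoid this loss by using that Proposition~\ref{prop:profiles} holds, with $a=0$, at all nearby free boundary points.

\begin{corollary}\label{cor:flat}
In Proposition~\ref{prop:profiles}, after decreasing $r_1$, there is $C$ such that for all $x,z\in\p\Om(\uu)\cap B_{r_1}(x_0)$ and $r\le r_1$:
\begin{enumerate}[\rm(a)]
\item $|\nu^{x,r}-\nu^{x,s}|+|\ee^{x,r}-\ee^{x,s}|\le C\si(r)$ for $r/2\le s\le r$, and $\kappa^{x,r}\le C\bar\si(r)$;
\item $|\nu^{x,r}-\nu^{z,r}|+|\ee^{x,r}-\ee^{z,r}|\le C\bar\si(r)$ if $|x-z|\le2r$;
\item $\Om(\uu)$ is described at $(x,r)$ by $P^{x,r}$ up to $C\si(r)$, and by $\nu^{x,r}\cdot y$ up to $C\bar\si(r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $z=x+r\zeta$ be any point of $\p\Om(\uu)$ with $|\zeta|\le2$, and let $s=\lambda r$, $1/2\le\lambda\le1$. Put $\tilde P(y):=P^{x,r}(\zeta+\lambda y)/\lambda$ and $\tilde\g(y):=\g^{x,r}(\zeta+\lambda y)$. Both $\frac12(\tilde P^+)^2\tilde\g$ and $\UU^{z,s}$ are within $C\si(r)$ of $\uu_{z,s}$ in $B_2$. Moreover, $|\tilde\g|$ and $|\g^{z,s}|$ equal $1+O(\si(r))$, and $P^{z,s}\ge1/2$ in $B_{1/4}(\nu^{z,s})$. Comparing first the lengths of the two maps and then the maps themselves, we get
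$$
|\tilde P-P^{z,s}|+|\tilde\g-\g^{z,s}|\le C\si(r)\quad\text{in }B_{1/4}(\nu^{z,s}).
$$
These differences are polynomials of degree at most two, so all their coefficients are $O(\si(r))$. The choice $\zeta=0$ gives (a), by \eqref{eq:rec}. The choice $\lambda=1$ gives (b), and also
\begin{equation}\label{eq:onbdry}
|P^{x,r}(\zeta)|\le C_2\si(r)\quad\text{for all }\zeta\in\overline{B_2}\cap\p\Om(\uu_{x,r}).
\end{equation}

Write $P=P^{x,r}$ and $\nu=\nu^{x,r}$. For small $r$ we have $\p_\nu P\ge1/2$ and $|\D P|\le2$ in $B_3$. Let $y\in B_1$. If $P(y)>C_2\si(r)$, the segment $[y,y+\nu]$ misses $\p\Om(\uu_{x,r})$ by \eqref{eq:onbdry}. At its endpoint $P\ge1/2$, so $\uu_{x,r}\ne0$ there. Thus $y\in\Om(\uu_{x,r})$. If $P(y)<-C_2\si(r)$, the segment $[y,y-\nu]$ misses $\p\Om(\uu_{x,r})$, and $\UU^{x,r}=0$ in $B_{1/4}(y-\nu)$. By Lemma~\ref{lem:nd}, the point $y-\nu$ lies outside $\Om(\uu_{x,r})$, and hence so does $y$. This proves the first half of (c). The second follows from (a).
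\end{proof}

\section{Almost minimizers with a prescribed free boundary}

We now construct an almost minimizer on any domain of class $\cZ^\si$. We begin by rewriting Definition~\ref{def:Z}.

\begin{lemma}\label{lem:equiv}
An open set $\Om$ is of class $\cZ^\si$ near $x_0$ if and only if there is $M$ such that, for all $x\in\p\Om$ near $x_0$ and all small $r$,
\begin{equation}\label{eq:Z}
\begin{gathered}
\Om\text{ is described at $(x,r)$ up to $M\si(r)$}\\
\text{by a polynomial \eqref{eq:P} with }|A|^2\le M\si(r).
\end{gathered}
\end{equation}
After replacing $M$ by $C(n)M$, one can also require $2A\nu+(\tr A)\nu=0$ in \eqref{eq:Z}.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $P,\tilde P$ be of the form \eqref{eq:P} with the same $\nu$. Suppose that they agree on $\nu^\perp$ and that $|A|^2,|\tilde A|^2\le\de$. Then
$$
|P-\tilde P|\le C\sqrt\de\,|\nu\cdot y|\le C\sqrt\de\,|P|+C\de\quad\text{in }B_1.
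$$
So, for small $\de$, if $P$ describes $\Om$ up to $\de$, then $\tilde P$ does so up to $C\de$. Let $\Pi$ be the orthogonal projection onto $\nu^\perp$. The choice $\tilde A=\Pi A\Pi$ shows that \eqref{eq:Z} implies Definition~\ref{def:Z}. The choice $\tilde A=\Pi A\Pi-\frac13\tr(\Pi A\Pi)\,\nu\otimes\nu$ proves the last assertion.

\step2 Let $P_r$, with coefficients $\nu_r,A_r$, be the polynomials of Definition~\ref{def:Z} at a point $x$. Both $2P_r(y/2)$ and $P_{r/2}$ describe $\Om$ at $(x,r/2)$ up to $\de:=2M\si(r)$. Choose coordinates with $\nu_r=e_n$, so that $2P_r(y/2)=y_n-q(y')$ with $q(y')=-\frac14A_ry'\cdot y'$. For $|y'|\le c(M)$, the point $(y',q(y')+2\de)$ lies in $\Om_{x,r/2}$, while $(y',q(y')-2\de)$ does not. Hence $|P_{r/2}(y',q(y'))|\le C\de$ there, and all coefficients of this polynomial in $y'$ are $O(\de)$. The linear terms give $\nu_{r/2}=\pm e_n+O(\de)$, so $A_{r/2}e_n=O(\de)$. The quadratic terms then give $|A_{r/2}|\le\frac12|A_r|+C\de$. By \eqref{eq:rec} and \eqref{eq:bar}, $|A_r|^2\le C\si(r)$.
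\end{proof}

The next lemma will show that neighboring profiles fit together.

\begin{lemma}\label{lem:cauchy}
There are $\eta,C>0$, depending only on $n$, with the following property. Let $P,Q$ be polynomials of degree at most two, both within $\eta$ of $y_n$ in $B_1$. If $|\Delta(P^2-Q^2)|\le\de$ in $B_1$ and $|Q|\le\de$ on $B_{1/2}\cap\{P=0\}$, then $|P-Q|\le C\de$ in $B_1$.
\end{lemma}

\begin{proof}
Otherwise there are $P_k,Q_k\to y_n$ satisfying the hypotheses with $\de_k=o(\ell_k)$, where $\ell_k:=\sup_{B_1}|P_k-Q_k|>0$. A subsequence of $(P_k-Q_k)/\ell_k$ converges to a polynomial $R\not\equiv0$ which vanishes on $\{y_n=0\}$ and satisfies $\Delta(y_nR)=0$. Then $y_nR$ is harmonic with zero Cauchy data on a hyperplane, a contradiction.
\end{proof}

\begin{proposition}\label{prop:construct}
Suppose that \eqref{eq:Z} holds for all $x\in\p\Om$ near $x_0$ and all small $r$. Then in a small ball $D$ centered at $x_0$ there is an almost minimizer $\uu=U\ee_1$, with $0\le U\in C^{1,1}(D)$ and gauge $C(n)M^2\si^2$, such that $\Om(\uu)=\Om\cap D$ and $\cR_\uu=\p\Om\cap D$.
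\end{proposition}

\begin{proof}
Replacing $\si$ by $M\si$, we may assume $M=1$. The constants below depend only on $n$, and $D$ is so small that $\si$ is small at all radii that occur. Let $P_{x,r}$ be the polynomials in \eqref{eq:Z}, normalized as in the last assertion of Lemma~\ref{lem:equiv}. Put $d:=\dist(\cdot,\R^n\setminus\Om)$.

\step1 Take a Whitney cover of $\Om$ by balls $B^i=B_{d_i/4}(z_i)$, $d_i=d(z_i)$, with bounded overlap, and a partition of unity $0\le\eta_i\in C_c^\infty(B^i)$ with $|D^k\eta_i|\le Cd_i^{-k}$ for $k\le2$. We only use the balls that meet $D$. Let $x_i\in\p\Om$ be nearest to $z_i$, and define
$$
r_i:=10d_i,\qquad p_i(z):=r_iP_{x_i,r_i}\Big(\frac{z-x_i}{r_i}\Big),\qquad U:=\frac12\sum_i\eta_ip_i^2 .
$$
With $\nu_i=\D p_i(x_i)$, we have by \eqref{eq:lapP}
\begin{equation}\label{eq:pi}
|\D p_i-\nu_i|\le C\sqrt{\si(d_i)},\qquad|\Delta(\tfrac12p_i^2)-1|\le C\si(d_i)\qquad\text{in }B_{r_i}(x_i).
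\end{equation}
Since $B_{d_i}(z_i)\subset\Om$, we have $p_i\ge-Cd_i\si(d_i)$ in that ball. Together with $p_i(x_i)=0$ and \eqref{eq:pi}, this gives $d_i/4\le p_i\le3d_i$ in $B^i$.

Suppose $B^i\cap B^j\ne\emptyset$. Then $3/5\le d_j/d_i\le5/3$ and $|x_i-x_j|\le10d_i/3$, so
$$
B^i\subset B_{2d_i}(x_i)\subset B_{r_i}(x_i)\cap B_{r_j}(x_j).
$$
Hence $P(y):=p_i(x_i+2d_iy)/(2d_i)$ and $Q(y):=p_j(x_i+2d_iy)/(2d_i)$ both describe $\Om$ at $(x_i,2d_i)$ up to $C\si(d_i)$. By \eqref{eq:pi} it follows that both are within $C\sqrt{\si(d_i)}$ of $\nu_i\cdot y$. Every point of $B_{1/2}\cap\{P=0\}$ is within $C\si(d_i)$ of $\p\Om_{x_i,2d_i}$, so $|Q|\le C\si(d_i)$ at such a point. Lemma~\ref{lem:cauchy} now gives $|P-Q|\le C\si(d_i)$, and therefore
$$
|D^k(p_j^2-p_i^2)|\le Cd_i^{2-k}\si(d_i)\quad\text{in }B^i,\qquad k=0,1,2.
$$
Writing $2U=p_i^2+\sum_j\eta_j(p_j^2-p_i^2)$ in $B^i\cap D$, we conclude that in $\Om\cap D$
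$$
cd^2\le U\le Cd^2,\qquad|\D U|\le Cd,\qquad|D^2U|\le C,\qquad|\Delta U-1|\le C\si(d).
$$
Thus $\uu:=U\ee_1$ is $C^{1,1}$ in $D$, $\Om(\uu)=\Om\cap D$, and $\Delta\uu=N(\uu)+\ff$ a.e., where $\ff=0$ outside $\Om$ and $|\ff|\le C\si(d)$ in $\Om$.

\step2 Let $B\Subset D$ be a ball of radius $r$, put $t:=\dist(\cdot,\p B)$, and let $\vv=\uu+\vp$ with $\vp\in W_0^{1,2}(B;\R^m)$. Since $|\vv|-|\uu|\ge N(\uu)\cdot\vp$,
\begin{equation}\label{eq:convex}
E(\uu,B)-E(\vv,B)\le\int_B\big(2\ff\cdot\vp-|\D\vp|^2\big).
\end{equation}
By Hardy's inequality $\int_B|\vp|^2/t^2\le4\int_B|\D\vp|^2$, the right side is at most $4\int_Bt^2|\ff|^2$. By \eqref{eq:sigma}, $t\si(d)\le\si(t)\max\{t,d\}$. Hence
\begin{equation}\label{eq:td}
E(\uu,B)-E(\vv,B)\le C\si(r)^2\int_{B\cap\Om}(t^2+d^2).
\end{equation}
We must bound the last integral by $CE(\uu,B)$, even if $B$ barely meets $\Om$.

For $z\in B\cap\Om$ and $s=t(z)/2$ we claim that $\fint_{B_s(z)}d^2\ge cs^2$. As $d$ is $1$-Lipschitz, this is clear if $d(z)\ge s/2$. Otherwise there is $x\in\p\Om$ with $B_{s/2}(x)\subset B_s(z)$, and \eqref{eq:Z} at $(x,s)$ gives $d(x+s\nu/4)\ge s/8$, which again proves the claim. If $y\in B_{t(z)/2}(z)$, then $|y-z|\le t(y)$ and $t(z)\ge\frac23t(y)$. So Fubini's theorem gives
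$$
\int_{B\cap\Om}t^2\le C\int_Bt(z)^{-n}\int_{B_{t(z)/2}(z)}d(y)^2\,dy\,dz\le C\int_Bd^2\le CE(\uu,B).
$$
By \eqref{eq:td}, $(1-C\si(r)^2)E(\uu,B)\le E(\vv,B)$. Thus $\uu$ is an almost minimizer with gauge $2C\si^2$. Finally, every point of $\p\Om\cap D$ is regular by \eqref{eq:Z} and Proposition~\ref{prop:geom}.
\end{proof}

\section{Regularity of the regular set}

We can now assemble the proofs of the three main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\si\equiv0$, Lemma~\ref{lem:self} shows that $\uu$ equals its replacement in every small ball. So $\uu$ is a solution, and hence an almost minimizer for every gauge. We may therefore assume $\si>0$ in the rest of the proof.

Let $x_0\in\cR_\uu$. By Proposition~\ref{prop:profiles}, the uniform distance from $\uu_{x,r}$ to $\Hf$ in $B_1$ tends to zero for all $x\in\p\Om(\uu)$ near $x_0$. Thus $\cR_\uu$ is relatively open. Multiplying $\omega$ by a constant multiplies $\si$ by a constant. Hence (ii) implies \eqref{eq:Z}, by Proposition~\ref{prop:profiles} and Corollary~\ref{cor:flat}(c). Conversely, \eqref{eq:Z} implies (ii) by Proposition~\ref{prop:construct}, since $\si^2\le\omega$. By Lemma~\ref{lem:equiv}, \eqref{eq:Z} is equivalent to (i).
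\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Part (a) follows from Corollary~\ref{cor:flat}(c) and \eqref{eq:bar}.

For (b) we use the following theorem of David and Toro \cite[Theorems~1.1 and~1.13]{DT}. Let $\Sigma\ni0$ be closed. Suppose that, for $x\in\Sigma\cap B_{10}$ and $r\le10$, it is within Hausdorff distance $rb(r)$ in $B_r(x)$ of a hyperplane through $x$. If $b\le\e(n)$ and $\sum_kb(10^{-k})^2<\infty$, then $\Sigma$ coincides in $B_1$ with the image of a hyperplane under a bi-Lipschitz map of $\R^n$. In our case
$$
\bar\si(r)\le C\sum_{j=0}^k2^{j-k}\si(2^{-j})\qquad\text{for }2^{-k-1}\le r\le2^{-k},
$$
and the right side is square summable in $k$ by Young's convolution inequality. So the theorem applies to a dilation of $\p\Om(\uu)$ about $x_0$.

For (c), sum Corollary~\ref{cor:flat}(a) over dyadic scales. We find that $\nu^{x,r}$ and $\ee^{x,r}$ have limits $\nu(x)$ and $\ee(x)$ as $r\to0$, with
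$$
|\nu^{x,r}-\nu(x)|+|\ee^{x,r}-\ee(x)|+\kappa^{x,r}\le C\si^*(r).
$$
Proposition~\ref{prop:profiles} then gives the estimate for $\uu_{x,r}-\h_x$, and Corollary~\ref{cor:flat}(b) with $r=|x-z|$ gives the modulus of continuity. By Corollary~\ref{cor:flat}(c), the function $\nu(x)\cdot y$ describes $\Om(\uu)$ at $(x,r)$ up to $C\si^*(r)$.

Rotate so that $\nu(x_0)=e_n$, and let $K=\{y:\ |y|/2<y_n<\ell\}$ with $\ell$ small. For all $x\in\p\Om(\uu)$ near $x_0$, the cone $x+K$ lies in $\Om(\uu)$ and $x-K$ lies in its complement. Hence $\Om(\uu)$ is the epigraph of a Lipschitz function near $x_0$. Since $\si^*(0+)=0$, the graph is differentiable at each $x$ with normal $\nu(x)$, so it is $C^1$.

The necessity of the two conditions is shown in Examples~\ref{ex:spiral} and~\ref{ex:snow}.
\end{proof}

For Theorem~\ref{thm:power} we need to know what $\cZ^\si$ means for a graph.

\begin{lemma}\label{lem:graph}
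Let $\si>0$ and let $g$ be Lipschitz. Then $\Om=\{x_n>g(x')\}$ is of class $\cZ^\si$ near $x_0\in\p\Om$ if and only if, for $x'$ near $x_0'$ and small $r$,
\begin{equation}\label{eq:camp}
\inf_{\deg Q\le2}\ \sup_{B'_r(x')}|g-Q|\le Cr\si(r).
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:Z}. As $g$ is Lipschitz, $\nu_n\ge c>0$ for small $r$. By Step 1 of Lemma~\ref{lem:equiv}, we may replace $Ay\cdot y$ by $A\hat y\cdot\hat y$, where $\hat y=y-(\nu\cdot y)e_n/\nu_n$ depends only on $y'$. The polynomial then has the form $\nu_n(y_n-Q(y'))$. This gives \eqref{eq:camp} in $B'_{cr}(x')$, which suffices.

Conversely, assume \eqref{eq:camp}. Then $(g(x'+ry')-g(x'))/r$ is within $C\si(r)$ in $B_1'$ of a quadratic polynomial $Q_r$ with $Q_r(0)=0$ and bounded coefficients. Comparing $Q_{r/2}$ with $2Q_r(\cdot/2)$ gives $|D^2Q_{r/2}|\le\frac12|D^2Q_r|+C\si(r)$. By \eqref{eq:rec} and \eqref{eq:bar}, $|D^2Q_r|^2\le C\si(r)$. So a multiple of $y_n-Q_r(y')$ satisfies \eqref{eq:Z}.
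\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\al\le2$, so that $\si(r)=\sqrt\Lambda\,r^{\al/2}$. By Theorems~\ref{thm:main} and~\ref{thm:dini}(c) and Lemma~\ref{lem:graph}, the sets $\Om(\uu)$ that occur near regular points are exactly the epigraphs of the $C^1$ functions satisfying \eqref{eq:camp}. If $\al<2$, then $\si^*(r)\le Cr^{\al/2}$, so $g\in C^{1,\al/2}$ by Theorem~\ref{thm:dini}(c). Conversely, every $C^{1,\al/2}$ function satisfies \eqref{eq:camp}.

If $\al=2$, then \eqref{eq:camp} is a classical description of the class in (b), and we recall why. Let $Q_{x',r}$ be polynomials as in \eqref{eq:camp}. Telescoping over dyadic radii gives $|\D g(z')-\D Q_{z',r}(z')|\le Cr$. Comparing $Q_{z',r}$ with $Q_{x',2r}$ then gives $|\D g-\D Q_{x',2r}|\le Cr$ in $B'_r(x')$. Since $\D Q_{x',2r}$ is affine, (b) follows. Conversely, assume (b), and let $g_r$ be the mollification of $g$ at scale $r$ with an even kernel. Then $|\D g-\D g_r|\le Cr$ and $|D^3g_r|\le C/r$. So the second-order Taylor polynomial of $g_r$ at $x'$, adjusted by a constant, gives \eqref{eq:camp}.

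If $\al>2$, then $\si\equiv0$ and $\uu$ is a solution. Part (a) applies to it, and the regular free boundary of a solution is analytic by \cite{FK}.
\end{proof}

\appendix
\section{Examples of almost minimizers}

The first two examples come from one construction in the plane. Let $\si>0$, and put $r_k:=2^{-k}$ and $a_k:=\e\si(r_k)$ with $\e>0$ small, so that $a_k/2\le a_{k+1}\le a_k$. Let $\Psi_k$ be diffeomorphisms of $\R^2$ with
$$
|D^j(\Psi_k-\mathrm{id})|\le C_0a_kr_k^{1-j},\qquad0\le j\le3,
$$
where $C_0$ is an absolute constant. Define $\phi_0(z):=z_2$, $\phi_{k+1}:=\phi_k\circ\Psi_k$ and $G_k:=\{\phi_k>0\}$, and set
$$
\lambda_k:=r_k\sup\frac{|D^2\phi_k|}{|\D\phi_k|},\qquad\mu_k:=r_k^2\sup\frac{|D^3\phi_k|}{|\D\phi_k|}.
$$
For small $\e$, the chain rule gives
$$
\lambda_{k+1}\le\tfrac35\lambda_k+Ca_k,\qquad\mu_{k+1}\le\tfrac13\mu_k+Ca_k(1+\lambda_k).
$$
By induction, $\lambda_k\le\sqrt{a_k}$ and $\mu_k\le Ca_k$. In particular, $|\D\phi_k|$ varies by a bounded factor on balls of radius $4r_k$. For $x\in\p G_k$, Taylor's formula gives
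\begin{equation}\label{eq:phik}
\frac{\phi_k(x+r_ky)}{r_k|\D\phi_k(x)|}=\nu\cdot y+\tfrac12Ay\cdot y+O(a_k)\quad\text{in }C^1(B_4),
\end{equation}
where $\nu=\D\phi_k(x)/|\D\phi_k(x)|$ and $|A|^2\le a_k$.

For $l>k$, the map $\Psi_k\circ\dots\circ\Psi_{l-1}$ sends $G_l$ onto $G_k$ and moves points by at most $2C_0a_kr_k$. Let $G$ be the interior of $\liminf_lG_l$. Then $G$ and $G_k$ coincide outside the closed $2C_0a_kr_k$-neighborhood of $\p G_k$. By \eqref{eq:phik}, the set $\Om:=G\times\R^{n-2}$ satisfies \eqref{eq:Z} at all boundary points with $M=C\e$. For small $\e$, Proposition~\ref{prop:construct} therefore gives, near any point of $\p\Om$, an almost minimizer $\uu$ with gauge $\omega$ and regular set $\p\Om$.

\begin{example}\label{ex:spiral}
If $\int_0^1\si(s)\,ds/s=\infty$, there is an almost minimizer with gauge $\omega$ which has $\frac12((y\cdot\nu)^+)^2\ee_1$ as a blowup at $0$ for every unit vector $\nu\in\R^2\times\{0\}$. Its free boundary has no tangent plane at $0$.
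\end{example}

\begin{proof}
In complex notation, let $\Psi_k(z)=e^{ia_k\zeta(|z|/r_k)}z$, where $\zeta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\phi_k(0)=0$ for all $k$, so $0\in\p\Om$. The vector $\nu_k:=\D\phi_k(0)$ is $e_2$ rotated by the angle $-\sum_{j<k}a_j$. As $a_j\to0$ and $\sum a_j=\infty$, the $\nu_k$ accumulate at every point of the circle. By \eqref{eq:phik}, $\nu_k\cdot y$ describes $\Om$ at $(0,r_k)$ up to $o(1)$. Hence $|\nu^{0,r_k}-\nu_k|\to0$ by Corollary~\ref{cor:flat}(c), and the claim follows from Proposition~\ref{prop:profiles}.
\end{proof}

\begin{example}\label{ex:snow}
If $\int_0^1\si(s)^2\,ds/s=\infty$, there are an almost minimizer $\uu$ with gauge $\omega$ and a point $x_0\in\cR_\uu$ such that $\cH^{n-1}(\cR_\uu\cap B_r(x_0))=\infty$ for every $r>0$.
\end{example}

\begin{proof}
For $\xi\in\mathbb S^1$ and $\theta\in[0,2\pi)$, consider the shear
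$$
\Psi_k^{-1}(z)=z+a_kr_k\sin(\xi\cdot z/r_k+\theta)\,\xi^\perp,
$$
whose inverse is obtained by changing the sign of $a_k$. For a unit vector $\tau$, write $c=\cos(\xi\cdot z/r_k+\theta)$. Then
$$
|D\Psi_k^{-1}(z)\tau|=1+a_kc\,(\xi\cdot\tau)(\xi^\perp\cdot\tau)+\tfrac12a_k^2c^2(\xi\cdot\tau)^4+O(a_k^3).
$$
The mean over $(\xi,\theta)$ is $1+\frac3{32}a_k^2+O(a_k^3)$. Let $\gamma_0=[0,1]\times\{0\}$ and $\gamma_{k+1}=\Psi_k^{-1}(\gamma_k)$, so that $\gamma_k\subset B_2\cap\p G_k$. At each step we can choose $(\xi,\theta)$ with $\cH^1(\gamma_{k+1})\ge(1+a_k^2/20)\cH^1(\gamma_k)$. Then $\cH^1(\gamma_k)\to\infty$.

Take a maximal $2r_k$-separated subset of $\gamma_k$, and let $n_k$ be its cardinality. By \eqref{eq:phik}, $\cH^1(\gamma_k)\le Cn_kr_k$. The balls of radius $r_k$ around these points are disjoint. In each of them, the projection of $\p G$ onto the tangent line to $\gamma_k$ at the center contains a segment of length $r_k$. Hence $\cH^1(\p G\cap B_3)\ge n_kr_k\to\infty$. By compactness, $\p G$ has infinite length in every neighborhood of one of its points, $z_0$. Take $x_0=(z_0,0)$.
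\end{proof}

The last example is the system with drift from the appendix of \cite{DJS}, where the gauge $Cr^{1-n/p}$ was obtained.

\begin{example}
Let $\uu\in W^{1,2}(D;\R^m)$ solve $\Delta\uu+b\cdot\D\uu=N(\uu)$ with $b\in L^p(D;\R^n)$, $n<p\le\infty$. Then $\uu$ is an almost minimizer with gauge $Cr^{2(1-n/p)}$. Consequently $\cR_\uu$ is locally $C^{1,1-n/p}$ if $p<\infty$, and is as in Theorem~\ref{thm:power}{\rm(b)} if $p=\infty$.
\end{example}

\begin{proof}
Apply \eqref{eq:convex} with $\ff=-b\cdot\D\uu$. By the H\"older and Sobolev inequalities,
$$
\int_B\ff\cdot\vp\le Cr^{1-n/p}\|b\|_{L^p}\|\D\uu\|_{L^2(B)}\|\D\vp\|_{L^2(B)}.
$$
Young's inequality then gives $E(\uu,B)-E(\vv,B)\le Cr^{2(1-n/p)}E(\uu,B)$.
\end{proof}

\end{document}
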